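\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}

\title[Preimages Question on $(\P^1)^n$]
{A Short Solution of the Preimages Question on $(\P^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a split endomorphism of $(\P^1)^n$ over a number field $K$.
Zhong proved that the $K$-points of the iterated preimages $f^{-s}(V)$ of an
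invariant subvariety $V$ stabilize. We give a short proof that uses only
elementary $p$-adic analysis in one variable. It also shows that the number of
steps needed is bounded independently of $V$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a surjective endomorphism of a projective variety $X$ over a number
field $K$, and let $V\subseteq X$ be a closed subvariety with $f(V)\subseteq V$.
An orbit that enters $V$ never leaves it, and one would like to know how long a
rational point can take to get there. The Preimages Question of Matsuzawa, Meng,
Shibata, and Zhang \cite[Question 8.4(1)]{MMSZ} asks whether this time is
bounded, that is, whether only finitely many of the inclusions
$$V(K)\subseteq (f^{-1}(V))(K)\subseteq (f^{-2}(V))(K)\subseteq\cdots$$
are strict.

Bell, Matsuzawa, and Satriano \cite[Theorems 1.2 and 1.3]{BMS} showed that it is
bounded for \'etale maps, and for the diagonal in the square of a curve under a
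map $(g,g)$. Matsuzawa and Sano \cite{MS} settled the case $X=\P^1\times\P^1$.
The last two results use $p$-adic uniformization. The case $X=(\P^1)^n$ is a
theorem of Zhong \cite[Theorem 1.1]{Zhong}, whose proof is the only one we know
of for $n\geq 3$. That proof separates the factors of degree one by intersection
theory, reduces to hypersurfaces, and distinguishes power, Chebyshev, and Latt\`es
maps from the others. It relies on the work of Ghioca, Nguyen, and Ye on the
dynamical Manin--Mumford conjecture \cite{GNY}, on Pakovich's description of
invariant curves \cite{Pak}, on the classical Manin--Mumford theorem, and on
\cite{BMS}.

We prove Zhong's theorem without any of these results and without studying the
geometry of $V$. As a consequence, the bound does not depend on $V$.

\begin{thm}\label{thm:main}
Let $K$ be a number field, let $n\geq 1$, and let $f=(f_1,\dots,f_n)$ be a split
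endomorphism of $(\P^1_K)^n$, with the $f_i$ of arbitrary degrees. There is an
integer $s_0\geq 0$, depending only on $K$ and $f$, such that
$$(f^{-s-1}(V)\setminus f^{-s}(V))(K)=\emptyset$$
for every $s\geq s_0$ and every Zariski closed $V\subseteq(\P^1_K)^n$ with
$f(V)\subseteq V$.
\end{thm}

As in \cite{Zhong}, this covers all surjective endomorphisms of $(\P^1)^n$: such a
map $f$ has a split iterate $f^N$, and a bound $s_0$ for $f^N$ gives the bound
$Ns_0$ for $f$.

The proof has two steps. We first define a ring $\cR$ of $p$-adic sequences in
which an eventually zero sequence is identically zero. We then show that, for a
suitable iterate of $f$, the coordinates of every orbit lie in $\cR$ once a fixed
number of initial terms is dropped. If the orbit enters $V$, the equations of $V$
vanish on it eventually, and hence they vanish from that fixed time on.

The method comes from the gap principle of Benedetto, Ghioca, Kurlberg, and Tucker
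\cite{BGKT}. They expand a single orbit of a split map, along arithmetic
progressions, in power series in $s,p^s,p^{2^s},p^{3^s},\dots$, and isolate a
leading term in the lexicographic order. Our Lemma \ref{lem:vanishing} is a simple
form of the estimate in \cite[Section 3]{BGKT}. Lemma \ref{lem:normalform} is the
classical normal form of Koenigs and B\"ottcher, whose $p$-adic version is in
Rivera-Letelier \cite[Proposition 3.3]{RL}, and the passage to invariant residue
discs follows \cite[Section 3]{BMS}. What we add is the observation that such
expansions hold from a time independent of the starting point, and that this alone
answers the Preimages Question. We also replace the analytic coefficients of
\cite{BGKT} by almost periodic ones, so that no $p$-adic interpolation of iterates
is needed.

\begin{rmk}
Theorem \ref{thm:main} remains true when $K$ is finitely generated over $\Q$, and
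for each $D$ a single $s_0$ works for the $L$-points of all extensions $L/K$ of
degree at most $D$. Indeed, given a finite set $S\subset K$, there are infinitely
many primes $p$ with an embedding $K\hookrightarrow\Q_p$ that sends $S$ into
$\Z_p$ \cite[Proposition 2.5.3.1]{BGT}. Let $S$ contain the coefficients and the
inverses of the resultants of the nonconstant $f_i$, and take
$p>\max_i\deg f_i$. The field $\Q_p$ has finitely many extensions of degree at
most $D$ in $\overline{\Q}_p$, and every $L$ embeds over $K$ in their compositum
$k$. Now apply Proposition \ref{prop:local} to $k$.
\end{rmk}

\section{Proof of the Main Theorem}

Throughout this section, $k$ is a finite extension of $\Q_p$ with ring of integers
$\cO$, maximal ideal $\m=\pi\cO$, residue field $\F_q$, and valuation $v$
normalized by $v(\pi)=1$. We write $\N=\{0,1,2,\dots\}$. A superscript on a map,
as in $g^j(z)$, denotes an iterate, while $g(z)^j$ is a power. For integers
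$e,s\geq 1$ we put
$$[s]_e=1+e+\dots+e^{s-1}.$$
As $s\to\infty$ we have $[s]_e\to\infty$, and $[s]_j/[s]_e\to 0$ whenever $j<e$.

We start with the ring of sequences.

\begin{defn}
A sequence $(c(s))_{s\geq 1}$ in $\cO$ is \emph{almost periodic} if for every
$j\geq 1$ there is a $P\geq 1$ such that $c(s+P)\equiv c(s)\pmod{\pi^j}$ for
\emph{all} $s\geq 1$. These sequences form an $\cO$-algebra $\cA$ under termwise
operations. Let $\cR$ be the set of sequences $(u(s))_{s\geq 1}$ that can be
written, for some $E\geq 1$ and some $c_b\in\cA$, as
\begin{equation}\label{eq:expansion}
u(s)=\sum_{b\in\N^E}c_b(s)\,\pi^{w_b(s)},
\qquad w_b(s)=b_1[s]_1+\dots+b_E[s]_E.
\end{equation}
\end{defn}

The series converges because $w_b(s)\geq b_1+\dots+b_E$. The set $\cR$ is an
$\cO$-algebra containing $\cA$, since it is the image of
$\bigcup_E\cA[[T_1,\dots,T_E]]$ under the substitution $T_e\mapsto\pi^{[s]_e}$.

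\begin{lem}\label{lem:vanishing}
If $u\in\cR$ and $u(s)=0$ for all large $s$, then $u(s)=0$ for all $s\geq 1$.
\end{lem}

\begin{proof}
Well-order $\N^E$ by comparing two tuples at the last index where they differ.
Suppose that some coefficient $c_b$ in \eqref{eq:expansion} is not the zero
sequence, and take the least such $b$. If $b'>b$ and $e$ is the last index where
they differ, then
$$w_{b'}(s)-w_b(s)\geq [s]_e-\sum_{j<e}b_j[s]_j=:\delta_e(s).$$
The functions $\delta_1,\dots,\delta_E$ depend only on $b$, and each tends to
$+\infty$. For large $s$, dividing the equation $u(s)=0$ by $\pi^{w_b(s)}$ gives
$v(c_b(s))\geq\min_e\delta_e(s)$. Thus, modulo any power of $\pi$, the sequence
$c_b$ is both periodic and eventually zero, and so it is zero. Hence $c_b=0$, a
contradiction.
\end{proof}

Next we recall the normal form at an attracting fixed point. One formula handles
both $e=1$ and $e\geq 2$.

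\begin{lem}\label{lem:normalform}
Let $F(z)=\lambda z^e(1+h(z))$, where $\lambda\in\m$, $h\in z\cO[[z]]$, and
$e\geq 1$ is prime to $p$. Then there is a $\psi\in z+z^2\cO[[z]]$, mapping $\m$
bijectively to itself, such that $F(\psi(z))=\psi(\lambda z^e)$.
\end{lem}

\begin{proof}
By induction $F^j(z)\in\pi^jz\cO[[z]]$. A binomial series with exponent in $\Z_p$
has coefficients in $\Z_p$, so the $j$-th factor of the product in
$$\varphi(z)=z\prod_{j\geq 0}\bigl(1+h(F^j(z))\bigr)^{1/e^{j+1}}$$
lies in $1+\pi^jz\cO[[z]]$. The product therefore converges $\pi$-adically, and
$$\varphi(F(z))
=\lambda z^e(1+h(z))\prod_{j\geq 1}\bigl(1+h(F^j(z))\bigr)^{1/e^{j}}
=\lambda\,\varphi(z)^e.$$
Since $\varphi\in z+z^2\cO[[z]]$, it has a compositional inverse $\psi$ of the same
form. Both series map $\m$ to $\m$, so $\psi$ has the required properties.
\end{proof}

A nonconstant rational map $g$ over $k$ has \emph{good reduction} if it is given by
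two binary forms of degree $\deg g$ over $\cO$ whose resultant is a unit. Reducing
the forms gives a map $\bar g$ over $\F_q$ with $\overline{g(x)}=\bar g(\bar x)$
for all $x\in\P^1(k)$, and each iterate $g^j$ has good reduction $\bar g^j$
\cite[Theorem 2.18]{Sil}. A \emph{residue disc} is a fibre of the reduction map
$\P^1(k)\to\P^1(\F_q)$.

\begin{prop}\label{prop:orbits}
Let $g$ be a nonconstant rational map over $k$ with good reduction. Suppose that
its ramification indices are prime to $p$ and that $\bar g\circ\bar g=\bar g$ on
$\P^1(\F_q)$. Then there is a $t_0$ such that for every $t\geq t_0$ and every
$x\in\P^1(k)$ there are $X,Y\in\cR$ with
$$g^{t+s}(x)=[X(s):Y(s)]\qquad\text{for all } s\geq 1.$$
\end{prop}

\begin{proof}
Every point $g(x)$ lies in one of the finitely many residue discs $U$ with
$g(U)\subseteq U$. If some $t$ works for all $x\in U$, then so does every larger
$t$. It is therefore enough to find one such $t$ for each $U$. Conjugation by
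$\GL_2(\cO)$ preserves the hypotheses and the conclusion, so we may take $U=\m$.
We will show that $(g^{t+s}(x))_{s\geq 1}\in\cR$.

By good reduction and $\bar g(0)=0$, the map $g$ is a quotient of two polynomials
over $\cO$ whose denominator has unit constant term. Thus $g$ is given on $\m$ by
a series in $\cO[[z]]$, and
\begin{equation}\label{eq:slope}
\frac{g(x)-g(y)}{x-y}\equiv g'(0)\pmod{\m}
\qquad\text{for distinct } x,y\in\m.
\end{equation}

If $g'(0)$ is a unit, then $g$ preserves distances on $\m$, so it permutes each
finite set $\m/\m^j$. Every orbit in $\m$ is then almost periodic, and $t=0$ works.

Otherwise \eqref{eq:slope} shows that $g$ is a contraction of $\m$. It has a fixed
point, which we translate to $0$. Then $v(g(x))\geq v(x)+1$ on $\m$, and
$g(z)=cz^e+\cdots\in\cO[[z]]$ with $c\neq 0$. Here $e$ is the ramification index at
$0$, so $p\nmid e$, and $c\in\m$ if $e=1$. Put $r=v(c)+1$. Then
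$F(z)=\pi^{-r}g(\pi^rz)$ has the form required in Lemma \ref{lem:normalform}, with
$\lambda=c\pi^{r(e-1)}\neq 0$. Let $\psi$ be given by that lemma. We claim that
$t=r+q$ works.

Let $x\in\m$. Since $g^r(x)\in\pi^r\m$, we can write $g^r(x)=\pi^r\psi(y_0)$ with
$y_0\in\m$. For $s\geq 0$ we then have
$$g^{r+s}(x)=\pi^r\psi(y_s),\qquad\text{where } y_{s+1}=\lambda y_s^e.$$
If $y_0=0$, this sequence is zero and we are done. If not, the ratios
$\mu_s=y_{s+1}/y_s=\lambda y_s^{e-1}\in\m$ satisfy $\mu_{s+1}=\mu_s^e$. Hence
$y_{q+s}=y_q\,\mu_q^{[s]_e}$, and $\mu_q=\mu_0^{e^q}=\pi^a\omega$, where $a\geq 1$
and $\omega$ is the $e^q$-th power of a unit. This gives
\begin{equation}\label{eq:orbit}
g^{r+q+s}(x)=\pi^r\psi\bigl(y_q\,\omega^{[s]_e}\,\pi^{a[s]_e}\bigr)
\qquad\text{for all } s\geq 1.
\end{equation}

The sequence $\omega^{[s]_e}$ is almost periodic. Indeed, the group
$(\cO/\m^j)^\times$ has order $(q-1)q^{j-1}$, and each prime factor of $e$, being
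different from $p$, divides this number fewer than $q$ times. So the order of
$\omega$ in this group is prime to $e$. The map $\zeta\mapsto\omega\zeta^e$
therefore permutes the subgroup generated by $\omega$, and it sends
$\omega^{[s]_e}$ to $\omega^{[s+1]_e}$. Expanding the series $\psi$ now puts
\eqref{eq:orbit} in the form \eqref{eq:expansion}.
\end{proof}

Lemma \ref{lem:vanishing} and Proposition \ref{prop:orbits} together give the
theorem over $k$.

\begin{prop}\label{prop:local}
Let $f=(f_1,\dots,f_n)$ be a split endomorphism of $(\P^1_k)^n$ such that each
nonconstant $f_i$ has good reduction and degree less than $p$. There is an
$s_0\geq 0$ with the following property. If $V\subseteq(\P^1_k)^n$ is Zariski
closed with $f(V)\subseteq V$, and the orbit of $x\in\P^1(k)^n$ meets $V$, then
$f^{s_0}(x)\in V$.
\end{prop}

\begin{proof}
Let $N=(q+1)!$ and $g_i=f_i^N$. Each nonconstant $g_i$ satisfies the hypotheses of
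Proposition \ref{prop:orbits}: its ramification indices are products of those of
$f_i$, which are less than $p$, and the $N$-th iterate of any self-map of a set
with $q+1$ elements is idempotent. For a constant $g_i$ the conclusion of that
proposition is trivial. Choose one $t$ that works for $g_1,\dots,g_n$, and set
$s_0=N(t+1)$.

Given $V$ and $x$ as in the statement, there are $X_i,Y_i\in\cR$ with
$$f^{N(t+s)}(x)=\bigl([X_1(s):Y_1(s)],\dots,[X_n(s):Y_n(s)]\bigr)
\qquad\text{for all } s\geq 1.$$
The set $V$ is cut out by multihomogeneous polynomials with coefficients in $\cO$.
If $H$ is one of them, then the sequence $H(X_1,Y_1,\dots,X_n,Y_n)$ lies in $\cR$.
It vanishes for all large $s$, because the orbit of $x$ enters $V$ and stays there.
By Lemma \ref{lem:vanishing} it vanishes at $s=1$. Hence $f^{s_0}(x)\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write each nonconstant $f_i$ as a pair of coprime binary forms over $K$. For all
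but finitely many primes of $K$, the coefficients of these forms are integral, the
resultants are units, and the residue characteristic exceeds every $\deg f_i$. Let
$k$ be the completion of $K$ at one such prime, and let $s_0$ be given by
Proposition \ref{prop:local}. Neither choice involves $V$. If $s\geq s_0$ and
$x\in(f^{-s-1}(V))(K)$, then $f^{s_0}(x)\in V$, and so $f^s(x)\in V$.
\end{proof}

\end{document}
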